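\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\iu}{\mathrm{i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Partial parities of theta characteristics and the number of vanishing thetanulls}
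\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K25, 14H42, 14K10, 05C50}

\begin{document}

\begin{abstract}
We study how many even theta constants can vanish on an indecomposable principally polarised abelian variety of dimension $g$. Hyperelliptic Jacobians attain the maximum for $g\le 4$. We prove that they do not attain it for any $g\ge 6$, and that the gap is exponential: about $4^g/\sqrt g$ theta constants survive on a hyperelliptic Jacobian, while on our examples fewer than $2\cdot 3.66^g$ do. The examples are attached to graphs. For every graph, we determine the generic multiplicity of the theta divisor at each two-torsion point, in terms of a refinement of the parity of a theta characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theta characteristic on a smooth projective curve is a square root $\vartheta$ of the canonical bundle. The dimension $h^0(\vartheta)$ may jump in families, but its parity does not \cite{Ati71,Mum71}. This parity is the sign that defines the spin Hurwitz numbers of Eskin--Okounkov--Pandharipande \cite{EOP08}, and Giacchetto--Kramer--Lewa\'nski \cite{GKL21} show that it enters their ELSV formula as Witten's $2$-spin class.

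\smallskip

On a general curve, $h^0(\vartheta)$ is $0$ or $1$, so the parity determines it. On special curves an even characteristic can acquire sections, and is then called a \emph{vanishing thetanull}. This paper is about how many of these can occur at once.

\smallskip

The problem makes sense for any principally polarised abelian variety (ppav) $A$ of dimension $g$, with a symmetric theta divisor $\Theta$. The theta characteristics are replaced by the $4^g$ points of $A[2]$, and $h^0$ by the multiplicity of $\Theta$. We set
\begin{equation}
	N(A)\coloneqq \bigl|A[2]\setminus\Theta\bigr|,
\end{equation}
so that $A$ has $2^{g-1}(2^g+1)-N(A)$ vanishing thetanulls.

\subsubsection*{Results concerning vanishing thetanulls}

If products are allowed, the answer was conjectured by Marcucci--Pirola \cite{MP12}. After progress in \cite{APS17}, it was proved by Pareschi--Salvati Manni.

\begin{theorem}[\cite{PS21}]\label{thm:PS}
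Every ppav of dimension $g$ satisfies $N(A)\ge 3^g$, with equality exactly for products of elliptic curves.
\end{theorem}

This leaves the indecomposable case, in which $\Theta$ is irreducible. Here the classical benchmark is the Jacobian $J$ of a hyperelliptic curve, for which
\begin{equation}\label{eqn:hyp}
	N(J)=\binom{2g+1}{g}\sim\frac{2\cdot 4^g}{\sqrt{\pi g}}.
\end{equation}
No indecomposable ppav has more vanishing thetanulls when $g\le 4$. For $g\le 3$ this is classical. For $g=4$ the maximum is ten \cite{Deb87}, and it is also attained by Varley's fourfold \cite{Var86}. It is natural to ask whether hyperelliptic Jacobians stay extremal, at least in order of magnitude. Our main result is that they do not.

\begin{theorem}\label{thm:main}
For every $g\ge 6$, there is a $g$-dimensional family of ppavs of dimension $g$ whose very general member $A$ is indecomposable and satisfies
\begin{equation}\label{eqn:beats}
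	N(A)<\binom{2g+1}{g}.
\end{equation}
For $g\ge 12$, the family can be chosen so that moreover
\begin{equation}\label{eqn:exp}
	N(A)\le 4^g\Bigl(\frac{179}{256}\Bigr)^{\lfloor g/4\rfloor}<2\cdot 3.66^g .
\end{equation}
\end{theorem}

For example, in dimension six we obtain $390$ vanishing thetanulls, against $364$ for a hyperelliptic Jacobian.

\subsubsection*{Results concerning parities and multiplicities}

The examples are explicit. Let $\Gamma$ be a graph on a set $V$ of $g$ vertices, with adjacency matrix $M$. For $t=(t_v)_{v\in V}$ with entries in the upper half-plane $\HH$, let $A_\Gamma(t)$ be the ppav with period matrix
\begin{equation}\label{eqn:tau}
	\tau=\diag(t_v)+\tfrac12 M .
\end{equation}
Its two-torsion points are indexed by pairs of subsets $X,B\subseteq V$. We write $m(X,B)$ for the multiplicity of $\Theta$ at such a point. To each pair we attach a subspace $\K_X\subseteq\F_2^V$ and a linear form
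\begin{equation}
	p_{X,B}\colon\K_X\to\F_2,
\end{equation}
which we call the \emph{partial parity} (Definition~\ref{defn:parity}). Its value at $V\in\K_X$ is the usual parity. The whole form determines the generic multiplicity.

\begin{theorem}\label{thm:mult}
For every graph $\Gamma$, every $t\in\HH^V$ and all $X,B\subseteq V$,
\begin{equation}\label{eqn:mult}
	m(X,B)\ge\min\bigl\{\,|S| \;\big|\; S\subseteq V,\ |S\cap T|\equiv p_{X,B}(T)\!\!\pmod 2\ \text{ for all }T\in\K_X\bigr\}.
\end{equation}
Equality holds for all $t$ outside a proper analytic subset of $\HH^V$.
\end{theorem}

On a hyperelliptic Jacobian, the multiplicity at a typical two-torsion point has order $\sqrt g$. In our examples it grows linearly.

\begin{theorem}\label{thm:linear}
Let $g\ge 4$ and $n=\lfloor g/4\rfloor$. There is a ppav of dimension $g$ whose theta divisor is irreducible and has multiplicity greater than $n/16$ at all but at most $4^g e^{-n/82}$ of the two-torsion points.
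\end{theorem}

\subsection{Related work}

That an automorphism can force even theta constants to vanish is an old idea. We refer to Accola \cite{Acc75} and Beauville \cite{Bea13a} for curves with involutions, and to \cite{Var86,Bea13b} for abelian varieties with an automorphism of order four. Gluing abelian varieties along torsion points to obtain singular theta divisors is also a known technique, used by Debarre \cite{Deb88} and by Auffarth--Codogni \cite{AC20}. The signs in the theta series of \eqref{eqn:tau} are the coefficients of the graph state of $\Gamma$ from quantum information theory \cite{HEB04}, and that point of view suggested Theorem~\ref{thm:mult}.

\smallskip

What we add is the use of about $g$ involutions at once, each of which fixes a positive proportion of $A[2]$. On a long tree their effects are nearly independent, and this produces the exponential decay.

\subsection{Open questions}

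We do not determine the minimum of $N$ on indecomposable ppavs. By Theorems~\ref{thm:PS} and~\ref{thm:main}, its exponential growth rate lies between $3$ and $3.66$. Is it strictly larger than $3$? Remark~\ref{rem:lower} shows that it is for the general members of our families attached to trees. We also do not know whether hyperelliptic Jacobians are extremal for $g=5$, the one remaining dimension.

\smallskip

Our theorems concern abelian varieties. They do not decide whether every smooth \emph{curve} of genus $g$ has at least $\binom{2g+1}{g}$ ineffective theta characteristics, and they do not address the enumerative questions of \cite{GKL21}. The extremal problem is equally open for simple abelian varieties, as all our examples are isogenous to products of elliptic curves.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} recalls theta functions with characteristics. In Section~\ref{sec:graphs} we introduce partial parities and prove Theorem~\ref{thm:mult}. In Section~\ref{sec:trees} we evaluate the resulting count for trees, and in Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:main} and~\ref{thm:linear}. An appendix lists some numerical values.

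\subsection*{Notation}

The ground field is $\C$. Graphs are finite, without loops or multiple edges, and $E$ denotes the set of edges. Subsets of $V$ are identified with vectors in $\F_2^V$, and $1_X\in\{0,1\}^V$ is the indicator vector of $X$. We write $\deg_X(v)$ for the number of neighbours of $v$ in $X$, $\Gamma[X]$ for the subgraph induced on $X$, and $e(X)$ for its number of edges.

\section{Preliminaries on theta characteristics}\label{sec:prelim}

The material in this section is standard, see \cite{BL04,Mum84}. A symmetric complex matrix $\tau$ indexed by $V$, with positive definite imaginary part, defines the ppav $A=\C^V/(\Z^V+\tau\Z^V)$.

\begin{definition}
For $X,B\subseteq V$, put $\Lambda_X\coloneqq\Z^V+\frac12 1_X$. The \emph{theta function with characteristic} $(X,B)$ is
\begin{equation}\label{eqn:theta}
	\theta_{X,B}(z)\coloneqq\sum_{n\in\Lambda_X}\exp\Bigl(\pi\iu\, n\cdot\tau n+2\pi\iu\, n\cdot\bigl(z+\tfrac12 1_B\bigr)\Bigr).
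\end{equation}
We denote its order of vanishing at $z=0$ by $m(X,B)$.
\end{definition}

The divisor $\Theta$ is the zero divisor of $\theta_{\emptyset,\emptyset}$. Up to a nowhere vanishing factor, $\theta_{X,B}$ is the translate of $\theta_{\emptyset,\emptyset}$ by the two-torsion point $\frac12(\tau 1_X+1_B)$. Hence $m(X,B)$ is the multiplicity of $\Theta$ at this point, and
\begin{equation}
	N(A)=\bigl|\{(X,B)\mid m(X,B)=0\}\bigr|.
\end{equation}
The function $\theta_{X,B}$ is even or odd according to the \emph{parity} $|X\cap B|\bmod 2$. By the decomposition theorem \cite[Section~4.3]{BL04}, $\Theta$ is irreducible if and only if $A$ is \emph{indecomposable}, i.e.\ not a product of two ppavs of positive dimension.

\begin{example}
On the Jacobian of a curve, the pairs $(X,B)$ correspond to the theta characteristics, and $m=h^0$ by Riemann's singularity theorem. A hyperelliptic curve has $\binom{2g+2}{g+1-2k}$ characteristics with $h^0=k\ge1$, and $\binom{2g+1}{g}$ with $h^0=0$ \cite[Chapter~IIIa, Section~6]{Mum84}.
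\end{example}

\section{Abelian varieties attached to graphs}\label{sec:graphs}

From now on, $\tau$ is given by \eqref{eqn:tau}. The map from Siegel space to the moduli space of ppavs has discrete fibres, so the $A_\Gamma(t)$ form a $g$-dimensional family.

\subsection{Indecomposability}

\begin{proposition}\label{prop:indec}
Suppose that $\Gamma$ is connected and that the elliptic curves $E_v=\C/(\Z+2t_v\Z)$ are pairwise non-isogenous. Then $A_\Gamma(t)$ is indecomposable. For connected $\Gamma$, this applies to very general $t$.
\end{proposition}

\begin{proof}
Let $(e_v)$ be the standard basis. The lattice $\Lambda=\Z^V+\tau\Z^V$ contains $e_v$ and $2t_ve_v=2\tau e_v-Me_v$. So the identity of $\C^V$ induces an isogeny $\prod_vE_v\to A_\Gamma(t)$. By assumption,
\[
	\End(A_\Gamma(t))\otimes\Q=\prod_{v\in V}\End(E_v)\otimes\Q
\]
is a product of fields. Its idempotents are the coordinate projections $\pi_T$, for $T\subseteq V$.

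A non-trivial product decomposition would therefore give a subset $T\ne\emptyset,V$ with $\pi_T(\Lambda)\subseteq\Lambda$. As $\Gamma$ is connected, there is an edge $uv$ with $u\in T$ and $v\notin T$. Then $\pi_T(\tau e_v)$ is a real vector whose $u$-th coordinate is $\frac12$. This is impossible, since $\Lambda\cap\R^V=\Z^V$.
\end{proof}

\subsection{Partial parities}

Fix $X,B\subseteq V$. The series \eqref{eqn:theta} takes the form
\begin{equation}\label{eqn:series}
	\theta_{X,B}(z)=\sum_{n\in\Lambda_X}c(n)\prod_{v\in V}e^{\pi\iu t_vn_v^2+2\pi\iu n_vz_v},
	\qquad
	c(n)\coloneqq\exp\biggl(\pi\iu\sum_{uv\in E}n_un_v+\pi\iu\sum_{v\in B}n_v\biggr).
\end{equation}
For $T\subseteq V$, let $\varepsilon_T$ be the map that changes the signs of the coordinates in $T$. It preserves $\Lambda_X$. We say that an edge is \emph{cut} by $T$ if exactly one of its ends lies in $T$.

\begin{definition}\label{defn:parity}
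Let $d_T(v)$ be the number of edges $uv$ that are cut by $T$ and have $u\in X$. Let $e_T$ be the number of edges of $\Gamma[X]$ that are cut by $T$. We set
\begin{equation}
	\K_X\coloneqq\{T\subseteq V\mid d_T(v)\text{ is even for all }v\in V\}.
\end{equation}
The \emph{partial parity} of $(X,B)$ at $T\in\K_X$ is
\begin{equation}
	p_{X,B}(T)\coloneqq|X\cap B\cap T|+\tfrac12e_T\pmod 2 .
\end{equation}
\end{definition}

This is well defined, because $e_T=\sum_{v\in X\cap T}d_T(v)$ is even for $T\in\K_X$. Moreover,
\begin{equation}\label{eqn:dT}
	d_T(v)\equiv\deg_{X\cap T}(v)+1_T(v)\deg_X(v)\pmod 2
\end{equation}
is linear in $T$, so $\K_X$ is a subspace of $\F_2^V$. It contains $V$, and $p_{X,B}(V)$ is the parity of $(X,B)$.

\begin{lemma}\label{lem:sign}
For any $T\subseteq V$ and $n=k+\frac12 1_X$ with $k\in\Z^V$,
\begin{equation}\label{eqn:ratio}
	\frac{c(\varepsilon_Tn)}{c(n)}=(-1)^{|X\cap B\cap T|}\,(-\iu)^{e_T}\prod_{v\in V}(-1)^{k_vd_T(v)}.
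\end{equation}
In particular, $p_{X,B}$ is linear, and $\theta_{X,B}(\varepsilon_Tz)=(-1)^{p_{X,B}(T)}\theta_{X,B}(z)$ for $T\in\K_X$.
\end{lemma}

\begin{proof}
By \eqref{eqn:series}, the ratio equals
\[
	\exp\biggl(-2\pi\iu\sum_{uv\text{ cut by }T}n_un_v-2\pi\iu\sum_{v\in B\cap T}n_v\biggr).
\]
Write $x=1_X$. Modulo $\Z$, we have $n_v\equiv\frac12x_v$ and $n_un_v\equiv\frac12(k_ux_v+k_vx_u)+\frac14x_ux_v$. This gives \eqref{eqn:ratio}.

For $T\in\K_X$, the formula reads $c\circ\varepsilon_T=(-1)^{p_{X,B}(T)}c$. As $c\neq0$ and $\varepsilon_T\varepsilon_{T'}=\varepsilon_{T+T'}$, the form $p_{X,B}$ is linear. The last claim follows by substituting $\varepsilon_Tn$ for $n$ in \eqref{eqn:series}.
\end{proof}

\subsection{The multiplicity formula}

Call $S\subseteq V$ \emph{compatible} if $|S\cap T|\equiv p_{X,B}(T)\pmod 2$ for all $T\in\K_X$. Compatible sets exist, since a linear form on $\K_X$ extends to $\F_2^V$.

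\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Suppose that the monomial $\prod_vz_v^{\alpha_v}$ occurs in the Taylor series of $\theta_{X,B}$. By Lemma~\ref{lem:sign}, the set $S=\{v\mid\alpha_v\text{ odd}\}$ is compatible. As $\sum_v\alpha_v\ge|S|$, we obtain \eqref{eqn:mult}.

\smallskip

For the equality, it is enough to show that for every compatible $S$, the coefficient of $\prod_{v\in S}z_v$ does not vanish identically in $t$. Up to the factor $(2\pi\iu)^{|S|}$, this coefficient is
\[
	f_S(t)=\sum_{n\in\Lambda_X}c(n)\prod_{v\in S}n_v\prod_{v\in V}e^{\pi\iu t_vn_v^2}.
\]
Averaging over sign changes, we may replace $c$ in this sum by
\[
	c_S(n)\coloneqq2^{-g}\sum_{T\subseteq V}(-1)^{|S\cap T|}c(\varepsilon_Tn).
\]
The function $c_S$ is odd in $n_v$ for $v\in S$, and even in the other coordinates. Hence $c_S(n)\prod_{v\in S}n_v$ is constant on the orbits of the group of sign changes. Now $f_S$ is a convergent power series in the variables $e^{\pi\iu t_v/4}$, and distinct orbits contribute distinct monomials. If $f_S$ vanished identically, we would thus have $c_S(n)\prod_{v\in S}n_v=0$ for all $n$. Since $c_S(n)=0$ whenever $n_v=0$ for some $v\in S$, this would force $c_S=0$.

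On the other hand, consider the average of \eqref{eqn:ratio} over $k\in\{0,1\}^V$. It equals $(-1)^{p_{X,B}(T)}$ if $T\in\K_X$, and zero otherwise. So the average of $c_S(n)/c(n)$ over the same set is
\[
	2^{-g}\sum_{T\in\K_X}(-1)^{|S\cap T|+p_{X,B}(T)}=2^{-g}\,|\K_X|\ne0 .
\]
Therefore $c_S\ne0$, which finishes the proof.
\end{proof}

\begin{definition}
Let $r(X)$ be the dimension of the space $\overline{\K}_X\coloneqq\{T\cap X\mid T\in\K_X\}$. We set
\begin{equation}
	N(\Gamma)\coloneqq\sum_{X\subseteq V}2^{g-r(X)}.
\end{equation}
\end{definition}

\begin{corollary}\label{cor:count}
We have $N(A_\Gamma(t))\le N(\Gamma)$ for all $t$, with equality outside a proper analytic subset.
\end{corollary}

\begin{proof}
The minimum in \eqref{eqn:mult} is zero if and only if $p_{X,B}=0$. Fix $X$. The linear form $p_{X,\emptyset}(T)=\frac12e_T$ depends only on $T\cap X$, so it descends to $\overline{\K}_X$. The condition $p_{X,B}=0$ says that $Y\mapsto|B\cap Y|$ agrees with this form on $\overline{\K}_X$. It has exactly $2^{g-r(X)}$ solutions $B\in\F_2^V$.
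\end{proof}

\section{The count for trees}\label{sec:trees}

\subsection{A local formula}

For a tree, $N(\Gamma)$ is a sum of products of local weights. Define
\begin{equation}\label{eqn:w}
	w(s)\coloneqq3+(-1)^s-2\delta_{s,0}=
	\begin{cases}
		4&\text{if $s$ is even and positive,}\\
		2&\text{otherwise.}
	\end{cases}
\end{equation}

\begin{proposition}\label{prop:tree}
If $\Gamma$ is a tree, then
\begin{equation}\label{eqn:tree}
	N(\Gamma)=\sum_{X\subseteq V}2^{e(X)}\prod_{v\notin X}w\bigl(\deg_X(v)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $X$, and let $W$ be the set of $v\notin X$ for which $\deg_X(v)$ is even and positive. We use \eqref{eqn:dT} to find the subsets $Y\subseteq X$ that have the form $T\cap X$ with $T\in\K_X$.

The conditions at the vertices of $X$ say that the edges of $\Gamma[X]$ cut by $Y$ form a subgraph with all degrees even. In a forest, such a subgraph has no edges. So these conditions say that $Y$ is a union of connected components of $\Gamma[X]$. Such unions form a space of dimension $|X|-e(X)$.

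Now let $v\notin X$. If $\deg_X(v)$ is odd, the condition at $v$ only determines whether $v\in T$. If $\deg_X(v)=0$, it is empty. If $v\in W$, it says that $\deg_Y(v)$ is even.

We claim that these last $|W|$ conditions are independent. Contract each component of $\Gamma[X]$ to a point. The result is again a tree, in which $v\in W$ is adjacent to exactly $\deg_X(v)$ of the contracted components. Suppose that the conditions indexed by a non-empty $W'\subseteq W$ add up to zero. Then every contracted component is adjacent to an even number of vertices of $W'$. The edges between $W'$ and the contracted components then form a non-empty subgraph of a tree with all degrees even, which is impossible.

We conclude that
\begin{equation}\label{eqn:r}
	r(X)=|X|-e(X)-|W|.
\end{equation}
Hence $2^{g-r(X)}=2^{e(X)}\,2^{g-|X|}\,2^{|W|}$, which is the summand in \eqref{eqn:tree}.
\end{proof}

The sum over the leaves can be carried out once and for all.

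\begin{lemma}\label{lem:leaves}
Let $v$ be a vertex with $k$ chosen leaves attached to it. Fix $X$ away from these leaves, and let $s$ be the number of other neighbours of $v$ in $X$. Take the product of the factors of \eqref{eqn:tree} that belong to $v$, to the $k$ leaves and to their edges, and sum it over the $2^k$ choices of $X$ on the leaves. The result is $4^k$ if $v\in X$, and
\begin{equation}
	w_k(s)\coloneqq3^{k+1}+(-1)^s-2^{k+1}\delta_{s,0}
\end{equation}
if $v\notin X$. Moreover, $w_{k+1}(s)\le4w_k(s)$.
\end{lemma}

\begin{proof}
If $v\in X$, a leaf in $X$ contributes $2$ through its edge, and a leaf outside $X$ contributes $w(1)=2$. If $v\notin X$, these contributions are $1$ and $w(0)=2$. The sum is then
\[
	\sum_{j=0}^k\binom kj2^{k-j}w(s+j),
\]
which equals $w_k(s)$ by \eqref{eqn:w}. This expression shows that $w_{k+1}(s)=2w_k(s)+w_k(s+1)$. As $w$ only takes the values $2$ and $4$, it also shows that $w_k(s+1)\le2w_k(s)$.
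\end{proof}

\subsection{Stars}

Let $\Sigma_g$ be the tree with one central vertex and $g-1$ leaves. Lemma~\ref{lem:leaves} with $k=g-1$ and $s=0$ gives the following.

\begin{corollary}\label{cor:star}
We have $N(\Sigma_g)=4^{g-1}+3^g-2^g+1$.
\end{corollary}

\begin{example}
Let $g=6$. For $X\ne\emptyset$ there are $32$ even characteristics $(X,B)$, of which $2^{6-r(X)}$ survive. By \eqref{eqn:r}, we have $r(X)>1$ only if $X$ consists of three, four or five leaves. In these cases $r(X)$ is $3$, $3$ and $5$. So the general member of the family has
\[
	10\cdot24+5\cdot24+1\cdot30=390
\]
vanishing thetanulls, in agreement with $2080-N(\Sigma_6)=2080-1690$.
\end{example}

\subsection{Caterpillars}

For a star, at least a quarter of the two-torsion points stay off $\Theta$. To do better, we string many small stars together.

\begin{definition}
For $n\ge1$ and $j\ge0$, let $\Gamma_{n,j}$ be the tree obtained from a path $v_1,\dots,v_n$ by attaching three leaves to each $v_i$, and $j$ further leaves to $v_1$. It has $g=4n+j$ vertices.
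\end{definition}

\begin{proposition}\label{prop:caterpillar}
We have
\begin{equation}\label{eqn:transfer}
	N(\Gamma_{n,0})=\begin{pmatrix}1&80&66\end{pmatrix}P^{n-1}\begin{pmatrix}64\\0\\1\end{pmatrix},
	\qquad
	P\coloneqq\begin{pmatrix}128&5248&5120\\1&0&0\\0&80&66\end{pmatrix}.
\end{equation}
Moreover, $N(\Gamma_{n,j})\le4^jN(\Gamma_{n,0})\le4^j\cdot179^n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:leaves}, $N(\Gamma_{n,0})$ is a sum over the subsets $X$ of the path, with the following weights. A vertex in $X$ has weight $64$, and an edge inside $X$ has weight $2$. A vertex outside $X$ has weight $66$, $80$ or $82$, according to whether zero, one or two of its neighbours on the path lie in $X$.

Sort the subsets $X$ of $\{v_1,\dots,v_i\}$ into three classes:
\[
	v_i\in X;\qquad\quad v_i\notin X,\ v_{i-1}\in X;\qquad\quad v_i\notin X,\ v_{i-1}\notin X.
\]
Here $v_0\notin X$ by convention. Let $y_i\in\Z^3$ record the total weights of the classes. In the last two we leave out the weight of $v_i$, which depends on $v_{i+1}$. Then $y_1=(64,0,1)^{\mathsf T}$ and $y_{i+1}=Py_i$, where the first row of $P$ is $64\cdot(2,82,80)$. Restoring the weight of $v_n$ gives \eqref{eqn:transfer}.

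\smallskip

The inequality $N(\Gamma_{n,j})\le4^jN(\Gamma_{n,0})$ follows from Lemma~\ref{lem:leaves}, as each extra leaf multiplies the weight of $v_1$ by at most $4$. For the last inequality, note first that $N(\Gamma_{1,0})=130$. Put $u=(716,4,3)^{\mathsf T}$. Then, coordinatewise,
\[
	Pu=(128000,716,518)^{\mathsf T}\le179\,u,
	\qquad
	y_2=(13312,64,66)^{\mathsf T}\le22\,u .
\]
As $P$ has non-negative entries and $(1,80,66)\,u=1234$, we get
\[
	N(\Gamma_{n,0})\le22\cdot1234\cdot179^{n-2}<179^n\qquad\text{for }n\ge2.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:lower}
The numbers $N(\Gamma)$ for trees stay exponentially far from the bound of Theorem~\ref{thm:PS}. By \eqref{eqn:r}, the average of $r(X)$ over all $X$ is at most $\frac g2-\frac{g-1}4=\frac{g+1}4$. Convexity then gives $N(\Gamma)\ge2^{(7g-1)/4}$, and $2^{7/4}>3.36$.
\end{remark}

\section{Comparison with hyperelliptic Jacobians}\label{sec:proofs}

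\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:indec} and Corollary~\ref{cor:count}, it suffices to find a tree $\Gamma$ on $g$ vertices such that $N(\Gamma)$ satisfies the stated inequalities. For $6\le g\le11$, take the star $\Sigma_g$. The values given by Corollary~\ref{cor:star} are compared with $\binom{2g+1}{g}$ in Table~\ref{table}.

\smallskip

For $g\ge12$, write $g=4n+j$ with $0\le j\le3$, and take $\Gamma=\Gamma_{n,j}$. Proposition~\ref{prop:caterpillar} gives the first inequality in \eqref{eqn:exp}. The second holds because $179<3.66^4$ and $(4/3.66)^3<2$.

It remains to prove \eqref{eqn:beats}. Put $h_g=4^{-g}\binom{2g+1}{g}$. This sequence decreases, since $h_{g+1}/h_g=\frac{2g+3}{2g+4}$. As
\[
	\binom{39}{19}=68\,923\,264\,410>68\,719\,476\,736=4^{18},
\]
we have $h_g>\frac14$ for $g\le19$. The standard bound $\binom{2m}{m}\ge4^m/(2\sqrt m)$, with $m=g+1$, gives $h_g\ge(g+1)^{-1/2}$ for all $g$. There are three cases.
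\begin{itemize}
	\item If $n=3$, then \eqref{eqn:transfer} gives $N(\Gamma_{3,0})=4\,068\,104<4^{11}$. So $4^{-g}N(\Gamma)<\frac14<h_g$.
	\item If $n=4$, then $4^{-g}N(\Gamma)<0.7^4<\frac14<h_g$, using $\frac{179}{256}<0.7$.
	\item If $n\ge5$, then $4^{-g}N(\Gamma)<0.7^n<(4n+4)^{-1/2}\le h_g$. The middle inequality holds for $n=5$, and follows for larger $n$ from $0.7^2<\frac{n+1}{n+2}$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $\Gamma=\Gamma_{n,j}$ with $g=4n+j$, and $t$ very general. Then $\Theta$ is irreducible by Proposition~\ref{prop:indec}. Choose $X$ and $B$ uniformly and independently at random. Call $i\in\{1,\dots,n\}$ \emph{odd} if $v_i\notin X$ and, among the three original leaves at $v_i$, there are a leaf $u\in X\cap B$ and a leaf $u'\in X\setminus B$. These $n$ events involve disjoint sets of vertices, so they are independent. Each has probability
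\[
	\frac12\Bigl(1-2\bigl(\tfrac34\bigr)^3+\bigl(\tfrac12\bigr)^3\Bigr)=\frac9{64}.
\]

If $i$ is odd, put $T=\{u,u'\}$. Then $d_T(v_i)=2$, all other $d_T(v)$ vanish, and $e_T=0$. So $T\in\K_X$ and $p_{X,B}(T)=1$, and every compatible set meets $T$. The sets $T$ obtained from different indices are disjoint. By Theorem~\ref{thm:mult}, the multiplicity $m(X,B)$ is therefore at least the number of odd indices.

Hoeffding's inequality \cite{Hoe63} states that a sum of $n$ independent variables with values in $[0,1]$ falls at least $\eta n$ below its mean with probability at most $e^{-2\eta^2n}$. We take $\eta=\frac9{64}-\frac1{16}=\frac5{64}$. It follows that $m(X,B)\le n/16$ with probability at most $e^{-25n/2048}\le e^{-n/82}$.
\end{proof}

\appendix

\section{Numerics}

Table~\ref{table} is computed from Corollary~\ref{cor:star} and Proposition~\ref{prop:caterpillar}. The number of vanishing thetanulls is obtained by subtracting an entry from the number of even characteristics in the same row.

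\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|r|r|r|r}
\toprule
$g$ & even characteristics & hyperelliptic $N(J)$ & $N(\Sigma_g)$ & $N(\Gamma_{g/4,0})$\\
\midrule
4 & 136 & 126 & 130 & 130\\
5 & 528 & 462 & 468 & \\
6 & 2\,080 & 1\,716 & 1\,690 & \\
7 & 8\,256 & 6\,435 & 6\,156 & \\
8 & 32\,896 & 24\,310 & 22\,690 & 22\,788\\
9 & 131\,328 & 92\,378 & 84\,708 & \\
10 & 524\,800 & 352\,716 & 320\,170 & \\
11 & 2\,098\,176 & 1\,352\,078 & 1\,223\,676 & \\
12 & 8\,390\,656 & 5\,200\,300 & 4\,721\,650 & 4\,068\,104\\
\bottomrule
\end{tabular}
\medskip
\caption{Numbers of non-vanishing theta constants.}
\label{table}
\end{table}

\end{document}
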